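\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ac}{\chi_{\mathrm{ac}}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ct}[1]{{}^t\overline{#1}}
\DeclareMathOperator{\GL}{GL}
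\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Archimedean zeta integrals with arbitrary data]{Archimedean Zeta Integrals for Unitary Groups with Arbitrary $K$-finite Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for the archimedean doubling zeta integrals of unitary groups of any signature. The irreducible representation, the twisting character, the two $K$-finite vectors, the $K$-finite section and the complex variable are all arbitrary. Eischen and Liu had computed these integrals for holomorphic discrete series, with one pair of vectors and one section at each critical point.

The formula involves finitely many derivatives of the matrix coefficient along the maximal compact subgroup. It shows that, on each $K$-type of the degenerate principal series, the integral is a quotient of two $L$-factors times an explicit even or odd polynomial. We bound the degree of this polynomial sharply, and we prove that its coefficients are rational when the data are.
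\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The doubling method of Garrett and of Piatetski-Shapiro and Rallis \cite{Ga84,GPSR} represents the standard $L$-function of a cuspidal representation of a classical group by an integral of two cusp forms against a Siegel Eisenstein series. This integral is a product of local integrals, and the unramified ones produce the expected Euler factors. At an archimedean place, the vectors and the section are dictated by the intended application, and each new choice has called for a new computation. For unitary groups, the choice needed for the $p$-adic $L$-functions of \cite{EHLS} was treated by Eischen and Liu \cite{EL}. In the present paper, we carry out the computation for unitary groups for all $K$-finite choices at once.

\subsection{The local doubling integral}\label{sec:local}
Let $G=\U(a,b)$, $n=a+b$, $K=\U(a)\times\U(b)$ and $\fg=\gl_n(\bC)$. Let $\ac(z)=z/|z|$, and fix $r\in\bZ$. (Up to a shift of $s$, the twists by the powers of $\ac$ account for all characters of $\bC^\times$.) The group $G\times G$ has an embedding $\imath$ into $H=\U(n,n)$, and $H$ has a degenerate principal series $I(s,\ac^r)$. Let $\pi$ be a Harish-Chandra module for $G$, with contragredient $\pi^*$. For $f\in I(s,\ac^r)$, $v\in\pi$ and $v^*\in\pi^*$, the zeta integral is
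\[
Z(f,v,v^*)=\int_G f(\imath(g,1))\,\phi(g)\,dg,\qquad \phi(g)=\langle gv,v^*\rangle .
\]
Our conventions, recalled in \S\ref{sec:setup}, are those of \cite{EL}.

We always write $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, with $A$ of size $a$ and $D$ of size $b$, and we set
\begin{equation}\label{eq:u}
u(g)=\begin{pmatrix}A-BD^{-1}C&BD^{-1}\\-D^{-1}C&D^{-1}\end{pmatrix},\qquad
\delta(g)=|\det D|^{-2},\qquad y=s+\frac{n+r}{2}.
\end{equation}
The standard sections of $I(s,\ac^r)$ that are finite under $\U(n)\times\U(n)$ are indexed by the regular functions $F$ on $\GL_n$, in such a way that
\begin{equation}\label{eq:restr}
f_F(s)(\imath(g,1))=F(u(g))\,(\det D)^r\,\delta(g)^y .
\end{equation}
Since $\det u(g)=\det A/\det D$, there is a finite expansion
\begin{equation}\label{eq:expand}
F(u(g))\,(\det D)^r=\sum_\alpha \xi_\alpha(A,D)\,q_\alpha(g),
\end{equation}
where $q_\alpha$ is a polynomial in the entries of $g$, and $\xi_\alpha$ is a matrix coefficient of the contragredient of an irreducible representation $\mu_\alpha$ of $K$. To obtain one, expand the left side in the entries of $B$ and $C$, and decompose the coefficients by the Peter--Weyl theorem. (Finite sums of matrix coefficients of a representation will also be called matrix coefficients.)

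\subsection{Relationship with prior results}
For holomorphic discrete series, Shimura \cite{Sh} computed the integral in scalar weight. Garrett \cite{Ga08} did so when one of the two factors of the extreme $K$-type is a character, and he proved an algebraicity theorem for general weights. Eischen and Liu \cite[Theorems 5.3.1 and 5.4.1]{EL} obtained the exact value for all weights, for the section of \cite{EHLS} and extreme vectors, at $s=\pm\frac{k-n}{2}$. Their method, like that of Z.~Liu for symplectic groups \cite{ZL}, uses the Weil representation, which ties $s$ to the size $k$ of a second group. Lin and D.~Liu \cite{LL} treated discrete series of $\U(m,1)$ at one point, also by the theta correspondence. Takeda \cite{Ta} evaluated the archimedean constant in the pullback formula for holomorphic vector-valued forms on $\U(m,m)$. For symplectic groups, Pitale, Saha and Schmidt \cite{PSS} treated a scalar $K$-type that need not be minimal. For general data, one has the functional equation \cite{LR} and Yamana's description of the $L$-factor as a greatest common divisor \cite{Ya}, but these results do not evaluate the individual integrals.

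Our approach is closer to the analysis of Berezin kernels. For $F=1$, $r=0$ and $\phi$ spherical, our formula is the formula of Berezin and Unterberger--Upmeier for the spherical transform of $\delta^y$ (see \cite{UU,Ne}). The Bernstein identity \eqref{eq:bern} extends to all $K$-types one that is known for this kernel (see \cite{FP}). That the spherical transform carries Jacobi polynomials to Wilson polynomials is due to Koornwinder \cite{Ko} in rank one and to Zhang \cite{Zh} in higher rank. This is the model, for bi-$K$-invariant data, of Theorem~\ref{thm:shape} below.

\subsection{Main results and overview of paper}
After fixing notation in \S\ref{sec:setup}, we study in \S\ref{sec:capelli} the differential operators
\[
T_{ij}(x)=x\,g_{ij}+\sum_{l=1}^n g_{il}\,R(E_{jl})\qquad(1\le i,j\le n,\ x\in\bC),
\]
where $R$ denotes right differentiation and the $E_{jl}$ are the matrix units. For fixed $x$ they commute, so they can be substituted for the $g_{ij}$ in any polynomial $q(g)$. For $\lambda\in\bC^n$, and for a $K$-type of highest weight $\mu=(\tau;\nu)$, put
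\[
\Gamma_\lambda(x)=\prod_{j=1}^n\Gamma\Big(x+\lambda_j-\frac{n-1}{2}\Big),\qquad
\Gamma^K_\mu(x)=\prod_{j=1}^a\Gamma(x+\tau_j-j+1)\prod_{j=1}^b\Gamma(x+\nu_j-j+1).
\]
In \S\ref{sec:computation} we obtain our main result.

\begin{thm}\label{thm:main}
Let $\pi$ be a Harish-Chandra module for $\U(a,b)$ with infinitesimal character $\lambda$, for instance any irreducible one. Let $v\in\pi$ and $v^*\in\pi^*$, and let $F$ be any regular function on $\GL_n$, expanded as in \eqref{eq:expand}. Then, as meromorphic functions of $s$,
\[
Z(f_F(s),v,v^*)=(2\pi)^{ab}\,\Gamma_\lambda(y)\sum_\alpha\frac{1}{\Gamma^K_{\mu_\alpha}(y)}\int_K\xi_\alpha(\kappa)\,\big(q_\alpha(T(y))\phi\big)(\kappa)\,d\kappa .
\]
\end{thm}

Each integral over $K$ is a polynomial in $s$. It is computed by Schur orthogonality from finitely many vectors $Uv$ with $U\in\cU(\fg)$.

In \S\ref{sec:L} we compare this formula with the standard $L$-factor
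\[
L(s,\pi\times\ac^r)=\prod_{j=1}^n\Gamma_\bC(s+e_j),\qquad \Gamma_\bC(s)=2(2\pi)^{-s}\Gamma(s),
\]
whose exponents $e_j$ are recalled in \S\ref{sec:Lfactor}. We say that $F$ has \emph{type} $\Lambda$ if it is a matrix coefficient of the irreducible representation $W_\Lambda$ of $\U(n)$ of highest weight $\Lambda$. Every $F$ is a finite sum of such functions. Set
\[
\ell_j=\Lambda_j+\frac{n+1-r}{2}-j,\qquad
J(F,\phi)=\int_K F(u(\kappa))(\det D)^r\phi(\kappa)\,d\kappa,
\]
where $\kappa=\diag(A,D)$.

\begin{thm}\label{thm:shape}
Let $\pi$ be irreducible, let $F$ have type $\Lambda$, and let $d$ be the integer $\sum|\ell_j|-\sum e_j-ab$. For $v\in\pi$ and $v^*\in\pi^*$, define $P$ by
\[
Z(f_F(s),v,v^*)=(2\pi)^{ab}P(s)\prod_{j=1}^n\frac{\Gamma(s+\hf+e_j)}{\Gamma(s+\hf+|\ell_j|)}
=\frac{P(s)}{(2\pi)^{d}}\,\frac{L(s+\hf,\pi\times\ac^r)}{L(s+\hf,W_\Lambda^*\times\ac^r)} .
\]
\begin{enumerate}
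\item $P$ is a polynomial of degree at most $d$, and its coefficient of $s^d$ is $J(F,\phi)$. In particular, the zeta integral vanishes if $d<0$.
\item $P(-s)=(-1)^{d+br+\sum\Lambda_j+\sum\lambda_j}P(s)$.
\item Let $\bF\subset\bC$ be a field containing the $\lambda_j$. If the $(\gl_n,\GL_a\times\GL_b)$-module $\pi$ and the data $F,v,v^*$ are defined over $\bF$, then $P\in\bF[s]$.
\item For any fixed nonzero $v$ and $v^*$, the polynomials $P$ obtained by varying $\Lambda$ and $F$ have no common zero.
\end{enumerate}
\end{thm}

Part (2) is a form of the local functional equation, and (4) refines the greatest common divisor property. Our proofs use neither \cite{LR} nor \cite{Ya}. Part (3) is an algebraicity theorem of the kind proved in \cite{Ga08}, for arbitrary data. The polynomial cannot in general be absorbed into gamma factors (Remark~\ref{rmk:example}).

Along the way we find a product formula, valid for every section, for the extreme $K$-type of a highest weight module (Proposition~\ref{prop:hw}). For the data of \cite{EL}, recalled in \S\ref{sec:hw}, it reads as follows. We write $\nu^*=(-\nu_b,\dots,-\nu_1)$.

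\begin{coro}\label{coro:EL}
Let $v$ be a highest weight vector in the lowest $K$-type $\mu=(\tau;\nu)$ of a holomorphic discrete series $\cD_{(\tau;\nu)}$, and let $v^*$ be the dual vector. Suppose $k\equiv r\pmod 2$, $\tau_a\ge\frac{k+r}2$ and $\nu_b^*\ge\frac{k-r}2$. Then for all $s$,
\begin{multline*}
Z\big(f_{k,(\tau;\nu)}(s),v^*,v\big)=\frac{(2\pi)^{ab}\,(2\pi i)^{-\sum\tau_j-\sum\nu_j^*+\frac{a(k+r)}2+\frac{b(k-r)}2}}{\dim\mu}\\
\times\frac{\prod_{j=1}^a\Gamma\big(s+\frac{n-r}2+\tau_j-j-b+1\big)\prod_{j=1}^b\Gamma\big(s+\frac{n+r}2+\nu_j^*-j-a+1\big)}{\prod_{j=1}^n\Gamma\big(s+\frac{k+n}2-j+1\big)} .
\end{multline*}
\end{coro}

For $k\ge n$ and $s=\frac{k-n}2$, this is \cite[Theorem 5.3.1]{EL}, except that the formula there has an extra factor $2^{-n/2}$. That factor comes from the normalization of the Haar measure in the formal degree formula used there. It is absent when $K$ has volume $1$, as the case $n=1$ shows.

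\section{The archimedean zeta integrals}\label{sec:setup}

\subsection{The unitary group $\U(a,b)$}
The group $G$ preserves the form $\diag(1_a,-1_b)$. Put $\rho_j=\frac{n+1}2-j$. Infinitesimal characters are normalized so that $W_\Lambda$ has infinitesimal character $\Lambda+\rho$. Representations of $\U(n)$ and of $K$ are extended algebraically to $\GL_n$ and to $\GL_a\times\GL_b$.

Both $G$ and $\U(n)$ are real forms of $\GL_n(\bC)$. On either one, the lower right block of $g^{-1}$ is $\ct D$, so Jacobi's identity for complementary minors gives $\det A=\det g\cdot\overline{\det D}$. Hence, on both groups,
\begin{equation}\label{eq:delta}
\delta(g)=\frac{\det g}{\det A\,\det D}.
\end{equation}
The map $g\mapsto z=BD^{-1}$ identifies $G/K$ with the domain $1-z\,\ct z>0$, and $\delta(g)=\det(1-z\,\ct z)$. We give $K$ volume $1$ and $G/K$ the measure $\delta^{-n}\prod|dz_{ij}\,d\bar z_{ij}|$, where $|dz\,d\bar z|$ is twice Lebesgue measure.

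\begin{lem}\label{lem:laplace}
Let $\psi$ be continuous on $G$ with $\psi=O(\delta^{-N})$. Then $\int_G\psi\,\delta^x\,dg$ converges absolutely for $\re x\ge N+n$, and
\[
\lim_{x\to+\infty}x^{ab}\int_G\psi\,\delta^x\,dg=(2\pi)^{ab}\int_K\psi(\kappa)\,d\kappa .
\]
\end{lem}

\begin{proof}
The integral converges because the domain is bounded. Average $\psi$ over $K$ on the right and substitute $z=z'/\sqrt x$. Since $\delta\le e^{-\Tr z\,\ct z}$, dominated convergence applies. The limit is $\int_K\psi$ times the integral of $e^{-\Tr z'\,\ct{z'}}$, which is $(2\pi)^{ab}$.
\end{proof}

We will use this together with the consequence of Stirling's formula
\begin{equation}\label{eq:stirling}
\prod_{j=1}^n\frac{\Gamma(x+\alpha_j)}{\Gamma(x+\beta_j)}\sim x^{\sum(\alpha_j-\beta_j)}\qquad(x\to+\infty).
\end{equation}
In Cartan coordinates $\theta_1\ge\dots\ge\theta_{\min(a,b)}\ge0$ we have $\delta=\prod(\cosh\theta_i)^{-2}$. The matrix coefficients of a Harish-Chandra module are real analytic and of moderate growth \cite[Chapter 4]{Wa}, so each is $O(\delta^{-N})$ for some $N$.

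\subsection{Archimedean $L$-factors}\label{sec:Lfactor}
By the classification of Langlands and Vogan \cite[Chapter 6]{Vo}, an irreducible $\pi$ is a subquotient of a normalized induced module
\begin{equation}\label{eq:std}
M_t=\Ind\big(\ac^{m_1}|\cdot|_\bC^{t_1}\otimes\dots\otimes\ac^{m_p}|\cdot|_\bC^{t_p}\otimes\sigma\big)
\end{equation}
with which it shares a lowest $K$-type. Here $|z|_\bC=z\bar z$, $m_i\in\bZ$, $t\in\bC^p$, and $\sigma$ is a discrete series of $\U(a-p,b-p)$, with Harish-Chandra parameter $(\eta_1,\dots,\eta_{n-2p})\in(\frac{n-1}2+\bZ)^{n-2p}$. The infinitesimal character, and the exponents of the Langlands $L$-factor $L(s,\pi\times\ac^r)$, are the multisets
\begin{equation}\label{eq:exponents}
\{\lambda_j\}=\Big\{\frac{m_i}2\pm t_i\Big\}\cup\{\eta_j\},\qquad
\{e_j\}=\Big\{\frac{|m_i+r|}2\pm t_i\Big\}\cup\Big\{\Big|\eta_j+\frac r2\Big|\Big\}.
\end{equation}
Note that $\sum\lambda_j\in\bZ$. For the representation $W_\Lambda^*$ of $\U(n)$, the exponents are the $|\ell_j|$.

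\subsection{The archimedean sections}
The group $H$ preserves $\diag(1_n,-1_n)$. For $h\in H$, define $n\times n$ matrices $j_1(h),j_2(h)$ by
\[
(1_n,\,-1_n)\,h=(j_1(h),\,-j_2(h)).
\]
The rows of this matrix span a maximal isotropic subspace. So $j_1$ and $j_2$ are invertible and $j_2^{-1}j_1$ is unitary. The Siegel parabolic subgroup is $\cP=\{j_1=j_2\}$, and $j_2^{-1}j_1$ identifies $\cP\backslash H$ with $\U(n)$. The $\U(n)\times\U(n)$-finite vectors of $I(s,\ac^r)$ are the functions
\[
f_F(s)=F(j_2^{-1}j_1)\;\ac^r(\det j_2)\,|\det j_2|_\bC^{-s-n/2},
\]
with $F$ regular on $\GL_n$. The value at $\diag(h_1,h_2)$ is $F(h_2^{-1}h_1)(\det h_2)^r$, which is independent of $s$. This is the space of \cite[\S2.4]{EL}, conjugated by the Cayley transform, which turns the automorphy factor there into $j_2$. Comparing values on $\U(n)\times\U(n)$, one sees that the classical section $f_k(s)$ of weight $k$ corresponds to $F=\det^{(k+r)/2}$.

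\subsection{The archimedean doubling zeta integrals}
The embedding $\imath$ and its automorphy factors are
\[
\imath(g,g')=\begin{pmatrix}A&&&B\\&D'&C'&\\&B'&A'&\\C&&&D\end{pmatrix},\qquad
j_1=\begin{pmatrix}A&-B'\\-C&D'\end{pmatrix},\qquad
j_2=\begin{pmatrix}A'&-B\\-C'&D\end{pmatrix}.
\]
Taking $g'=1$ gives \eqref{eq:restr}. In particular $f_F(s)(\imath(g,1))=O(\delta^{\re s+n/2})$, so the zeta integral converges for $\re s$ large. Taking $g'=g$ gives $f(\imath(g,g)h)=(\det g)^rf(h)$. Therefore, for $X,X'\in\fg$ and $\re s$ large,
\begin{equation}\label{eq:equiv}
Z(\imath(X,X')f,v,v^*)+Z(f,Xv,v^*)+Z(f,v,X'v^*)=r\Tr(X')\,Z(f,v,v^*).
\end{equation}

\begin{lem}\label{lem:tempered}
If $t$ is purely imaginary, the zeta integrals of $M_t$ converge and are holomorphic for $\re s>-\hf$.
\end{lem}

\begin{proof}
Put $\varrho(\theta)=\sum(n+1-2i)\theta_i$. The module $M_t$ is tempered, so its matrix coefficients are $O(e^{-\varrho(\theta)}(1+\theta_1)^N)$ \cite[Chapters 4 and 5]{Wa}. The density of the Haar measure is $O(e^{2\varrho(\theta)})$. So the integrand is $O\big((1+\theta_1)^N\prod e^{-(2\re s+2i-1)\theta_i}\big)$.
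\end{proof}

\begin{lem}\label{lem:transfer}
The map $u$ carries $\delta^n\,dg$ to a Haar measure on $\U(n)$.
\end{lem}

\begin{proof}
For $x_1,x_1'\in\bC^a$ and $x_2,x_2'\in\bC^b$, the relation $g(x_1,x_2)=(x_1',x_2')$ is equivalent to $u(g)(x_1,x_2')=(x_1',x_2)$. So $u$ is a diffeomorphism from $G$ onto the set of unitary matrices with invertible lower right block. This set has full measure. Integration over $\U(n)$ is an $H$-invariant functional on the continuous sections of $I(\frac n2,1)$. On sections supported in $u(G)$ it defines a positive right invariant functional on $C_c(G)$, which is a multiple of $dg$. Now apply \eqref{eq:restr}, which holds equally for continuous $F$, with $r=0$ and $y=n$.
\end{proof}

\section{Capelli operators}\label{sec:capelli}

\subsection{Two identities}
Put $c_\lambda(x)=\Gamma_\lambda(x+1)/\Gamma_\lambda(x)$ and $c_\mu^K(x)=\Gamma^K_\mu(x+1)/\Gamma_\mu^K(x)$. Let $\cC(x)$ be the central element of $\cU(\fg)$ that acts by $c_\lambda(x)$ on modules of infinitesimal character $\lambda$. Capelli's identity (see \cite{HU}) states that
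\[
R(\cC(n-1))=\det(g)\det(\partial_g),\qquad \partial_g=(\partial/\partial g_{ij}).
\]
Algebraic differential operators on $\GL_n$ act on smooth functions on any real form, and identities between them may be checked on local holomorphic functions.

Let $U\mapsto U'$ be the antipode of $\cU(\fg)$, so that $R(U')$ is the formal transpose of $R(U)$. On the center it replaces $\lambda$ by $-\lambda$, whence $\cC(x)'=(-1)^n\cC(n-1-x)$. Twisting by $\det^{-x}$ lowers each $\lambda_j$ by $x$, so Capelli's identity gives
\begin{equation}\label{eq:cap}
R(\cC(x)')=(\det g)^{x+1}\circ\det(-\partial_g)\circ(\det g)^{-x}.
\end{equation}

\begin{prop}\label{prop:identities}
For fixed $x$, the operators $T_{ij}(x)$ commute, and
\begin{equation}\label{eq:comm}
R(\cC(x))\,T_{ij}(x)=T_{ij}(x+1)\,R(\cC(x)).
\end{equation}
If $\xi$ is a matrix coefficient of the contragredient of the $K$-type $\mu$, then
\begin{equation}\label{eq:bern}
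R(\cC(x)')\big(\xi(A,D)\,\delta^x\big)=c_\mu^K(x)\,\xi(A,D)\,\delta^{x+1},
\end{equation}
both on $G$ and on the open subset $\det D\ne0$ of $\U(n)$.
\end{prop}

\begin{proof}
Use the entries of $\check g=g^{-1}$ as coordinates. Since $\partial g/\partial\check g_{ji}=-gE_{ji}g$, we have
\[
T_{ij}(x)=(\det\check g)^x\circ(-\partial/\partial\check g_{ji})\circ(\det\check g)^{-x}.
\]
For central $U$, inversion interchanges $R(U)$ and $R(U')$. So \eqref{eq:cap} gives
\[
R(\cC(x))=(\det\check g)^{x+1}\circ\det(-\partial_{\check g})\circ(\det\check g)^{-x}.
\]
The first two assertions follow, because operators with constant coefficients commute.

By \eqref{eq:delta}, with suitable local branches,
\[
(\det g)^{-x}\xi(A,D)\delta^x=\xi(A,D)(\det A\det D)^{-x}.
\]
This function does not involve $B$ or $C$, so $\det(-\partial_g)$ acts on it as $\det(-\partial_A)\det(-\partial_D)$. By \eqref{eq:cap} for $\GL_a$ and $\GL_b$, the result is $c_\mu^K(x)\,\xi(A,D)(\det A\det D)^{-x-1}$. Multiplying by $(\det g)^{x+1}$ gives \eqref{eq:bern}.
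\end{proof}

\subsection{Tensor products}\label{sec:tensor}
Let $V=\bC^n$, with basis $\be_j$ and dual basis $\be_j^*$. For a Harish-Chandra module $M$ of $G$ or of $\U(n)$, the operator $\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}$ on $M\otimes V$ commutes with $\fg$. From $\Omega(v\otimes\be_j)=\sum_lE_{jl}v\otimes\be_l$ we get
\begin{equation}\label{eq:TOmega}
T_{ij}(x)\langle gv,v^*\rangle=\big\langle g\,(x+\Omega)(v\otimes\be_j),\,v^*\otimes\be_i^*\big\rangle .
\end{equation}
On $M\otimes V^{\otimes m}$, let $\Omega_l$ be the operator $\Omega$ of $(M\otimes V^{\otimes(l-1)})\otimes V$, tensored with the identity. These are the Jucys--Murphy type operators of \cite{AS}. They commute with $\fg$. They also commute with one another, because for $l<l'$ the operator $\Omega_l$ comes from a $\fg$-endomorphism of $M\otimes V^{\otimes(l'-1)}$. Put $\Pi(x)=\prod_{l=1}^m(x+\Omega_l)$.

For a monomial $q=g_{i_1j_1}\cdots g_{i_mj_m}$, set $w=v\otimes\be_{j_1}\otimes\dots\otimes\be_{j_m}$ and $w^*=v^*\otimes\be^*_{i_1}\otimes\dots\otimes\be^*_{i_m}$. Iterating \eqref{eq:TOmega} gives
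\begin{equation}\label{eq:qT}
q(g)\phi(g)=\langle gw,w^*\rangle,\qquad \big(q(T(x))\phi\big)(g)=\langle g\,\Pi(x)w,w^*\rangle .
\end{equation}
If $M$ has infinitesimal character $\lambda$, then \eqref{eq:comm} gives $R(\cC(x))\,q(T(x))\phi=c_\lambda(x)\,q(T(x+1))\phi$. Evaluating at $g=1$ and varying $q,v,v^*$, we obtain
\begin{equation}\label{eq:CPi}
\cC(x)\,\Pi(x)=c_\lambda(x)\,\Pi(x+1)\qquad\text{on }M\otimes V^{\otimes m}.
\end{equation}

\subsection{The action of the Lie algebra on sections}
The same operators describe the action of $\gl_{2n}$ on $I(s,\ac^r)$. The result is known (compare \cite{Lee}), and we derive it in our normalization. For $X\in M_n(\bC)$, let $p_X^+=\left(\begin{smallmatrix}0&X\\0&0\end{smallmatrix}\right)$ and $p_X^-=\left(\begin{smallmatrix}0&0\\X&0\end{smallmatrix}\right)$. Write $[F]_\Lambda$ for the component of $F$ of type $\Lambda$, and $\varepsilon_j$ for the standard weights.

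\begin{lem}\label{lem:action}
The group $\U(n)\times\U(n)$ acts on the functions $F$ independently of $s$, and it preserves types. If $F$ has type $\Lambda$, then
\[
p_X^\pm f_F(s)=\sum_j\big(s+\hf\pm\ell_j\big)f_{F_j^\pm}(s),\qquad F_j^\pm=\big[\Tr(Xu^{\pm1})F(u)\big]_{\Lambda\pm\varepsilon_j},
\]
where $j$ runs over the indices for which $\Lambda\pm\varepsilon_j$ is dominant.
\end{lem}

\begin{proof}
The first assertion is clear. Write $u=j_2^{-1}j_1$. Along the real element $p_X^++p^-_{\ct X}$, the derivative of $j_2$ is $-j_2uX$ and that of $u$ is $uXu-\ct X$. Moreover,
\[
\ac^r(\det j_2)|\det j_2|_\bC^{-s-n/2}=(\det j_2)^{r}\,|\det j_2|_\bC^{-y}.
\]
Separate the parts that are linear and antilinear in $X$. We find that $p^+_{E_{ji}}$ acts on $F$ by $T_{ij}(y-r)$, and that $p^-_{E_{ji}}$ acts on $u\mapsto F(u^{-1})$ by $T_{ij}(y)$. Now apply \eqref{eq:TOmega} to $W_\Lambda$ and to $W_\Lambda^*$. Comparing Casimir eigenvalues, $\Omega$ acts by $\Lambda_j-j+1$ on $W_{\Lambda+\varepsilon_j}\subset W_\Lambda\otimes V$, and by $-\Lambda_j+j-n$ on $W^*_{\Lambda-\varepsilon_j}\subset W_\Lambda^*\otimes V$. Adding $y-r$ and $y$, respectively, gives $s+\hf\pm\ell_j$.
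\end{proof}

We need two normalizations of the sections. For $F$ of type $\Lambda$, put
\[
N_\Lambda(s)=\prod_j\Gamma(s+\hf+\ell_j),\qquad
\tilde f_F(s)=N_\Lambda(s)f_F(s),\qquad
f^\circ_F(s)=\prod_j\Gamma(s+\hf+|\ell_j|)\cdot f_F(s),
\]
and extend $\tilde f_F$ and $f_F^\circ$ linearly to all $F$. Lemma~\ref{lem:action} becomes
\begin{equation}\label{eq:even}
p_X^+\tilde f_F=\tilde f_{\Tr(Xu)F},\qquad
p_X^-\tilde f_F=\sum_j\big(s^2-(\ell_j-\hf)^2\big)\tilde f_{F_j^-}.
\end{equation}
Thus $\gl_{2n}$ acts on the sections $\tilde f_F$ with coefficients that are even polynomials in $s$. Similarly,
\begin{equation}\label{eq:lattice}
p_X^\pm f_F^\circ=\sum_j\beta_{\pm\ell_j}(s)\,f^\circ_{F_j^\pm},\qquad
\beta_\ell(s)=\begin{cases}1,&\ell\ge0,\\ s,&\ell=-\hf,\\ s^2-(\ell+\hf)^2,&\ell\le-1.\end{cases}
\end{equation}
Thus the $\bC[s]$-span of the sections $f_F^\circ$ is stable under $\gl_{2n}$.

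\section{The computation}\label{sec:computation}

\subsection{The main result}

\begin{prop}\label{prop:master}
Let $\phi$ be a matrix coefficient of a Harish-Chandra module $M$ with infinitesimal character $\lambda$. Let $q$ be a polynomial on $M_n(\bC)$, and let $\xi$ be a matrix coefficient of the contragredient of the $K$-type $\mu$. For $\re x$ large,
\[
\int_G\xi(A,D)\,q(g)\,\phi(g)\,\delta(g)^x\,dg=(2\pi)^{ab}\,\frac{\Gamma_\lambda(x)}{\Gamma_\mu^K(x)}\int_K\xi(\kappa)\,\big(q(T(x))\phi\big)(\kappa)\,d\kappa .
\]
\end{prop}

\begin{proof}
We may assume that $\phi(g)=\langle gv,v^*\rangle$ and that $q$ is a monomial of degree $m$. Both sides are holomorphic in a right half plane, so we may also take $x$ real and large. Let $w,w^*$ be as in \eqref{eq:qT}. Let $M'\subset M\otimes V^{\otimes m}$ be a finite sum of $K$-isotypic components containing $w$. It is finite-dimensional, and it is stable under $\cC(x)$ and the $\Omega_l$. Define linear forms on $M'$ by
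\[
I_x(w')=\int_G\xi(A,D)\langle gw',w^*\rangle\,\delta^x\,dg,\qquad
I_\infty(w')=\int_K\xi(\kappa)\langle\kappa w',w^*\rangle\,d\kappa .
\]
By \eqref{eq:qT}, it suffices to prove
\begin{equation}\label{eq:goal}
I_x=(2\pi)^{ab}\,\frac{\Gamma_\lambda(x)}{\Gamma_\mu^K(x)}\;I_\infty\circ\Pi(x).
\end{equation}
Translation by scalar matrices shows that $I_x$ and $I_\infty$ both vanish unless $\sum\mu_j=\sum\lambda_j+m$. We assume this equality.

We may integrate by parts. Indeed, $\int_GR(X)\Psi\,dg=0$ whenever $\Psi$ and $R(X)\Psi$ are integrable, for $X$ in the real Lie algebra of $G$. The derivatives of $\xi(A,D)\delta^x$ of order at most $n$ are $\delta^x$ times polynomials of bounded degree in the $g_{ij}$ and $(\det g\det A\det D)^{-1}$. So all the integrands that occur are $O(\delta^{x-N})$, with $N$ independent of $x$. Hence \eqref{eq:bern} gives
\[
c_\mu^K(x)\,I_{x+1}=I_x\circ\cC(x).
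\]
On $M'$ we have $x^{-m}\Pi(x)\to1$, so $\Pi(x)$ is invertible for large $x$. By \eqref{eq:CPi} and the commutativity of the $\Omega_l$, we have $\cC(x)=c_\lambda(x)\Pi(x)^{-1}\Pi(x+1)$. It follows that the linear form
\[
\frac{\Gamma_\mu^K(x)}{\Gamma_\lambda(x)}\;I_x\circ\Pi(x)^{-1}
\]
is invariant under $x\mapsto x+1$. By \eqref{eq:stirling}, the quotient of gamma functions is asymptotic to $x^{ab+m}$, since $\binom n2-\binom a2-\binom b2=ab$. By Lemma~\ref{lem:laplace}, the form therefore tends to $(2\pi)^{ab}I_\infty$ as $x\to+\infty$. A periodic function with a limit is constant, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert \eqref{eq:expand} into \eqref{eq:restr}, and apply Proposition~\ref{prop:master} to each term with $x=y$.
\end{proof}

\subsection{Highest weight modules}\label{sec:hw}
Let $\fp^+$ and $\fp^-$ be the upper right and lower left blocks of $\fg$. For highest weight modules, the argument above can also be run on $\U(n)$, with the roles of $F$ and $\phi$ exchanged.

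\begin{prop}\label{prop:hw}
Let $\pi$ be irreducible, with a $K$-type $\mu=(\tau;\nu)$ annihilated by $\fp^+$, and put $\lambda=\mu+\rho$. Let $v$ lie in this $K$-type, and let $v^*$ vanish on $\fp^-\pi$. Then for every regular $F$,
\[
Z(\tilde f_F(s),v,v^*)=(2\pi)^{ab}\,J(F,\phi)\prod_{j\le a}\Gamma\Big(s+\hf-\lambda_j-\frac r2\Big)\prod_{j>a}\Gamma\Big(s+\hf+\lambda_j+\frac r2\Big).
\]
\end{prop}

\begin{proof}
We may assume that $F$ has type $\Lambda$. Write $Z(s)=Z(f_F(s),v,v^*)$. We have
\[
\phi(g)=\big\langle\mu(A,\,D-CA^{-1}B)\,v,\,v^*\big\rangle .
\]
Indeed, both sides are real analytic on the connected group $G$. They have the same derivatives at $1$, by the block Gauss decomposition and the equality $\cU(\fg)=\cU(\fp^-)\,\cU(\gl_a\times\gl_b)\,\cU(\fp^+)$.

The diagonal blocks of $\check u=u(g)^{-1}$ are $\check u_1=A^{-1}$ and $\check u_2=D-CA^{-1}B$. Also $\delta(\check u)=\delta(g)^{-1}$ and $\det D=\det\check u/\det\check u_1$. By Lemma~\ref{lem:transfer},
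\[
Z(s)=\int_{\U(n)}\xi(\check u_1,\check u_2)\,\psi(\check u)\,\delta(\check u)^{n-y}\,d\check u
\]
for a Haar measure $d\check u$, where
\[
\xi(\check u_1,\check u_2)=(\det\check u_1)^{-r}\langle\mu(\check u_1^{-1},\check u_2)v,v^*\rangle,\qquad
\psi(\check u)=F(\check u^{-1})(\det\check u)^r .
\]
Here $\xi$ is a matrix coefficient of the contragredient of $\mu'=(\tau+r;\nu^*)$, and $\psi$ has infinitesimal character $\lambda'=(\frac r2-\ell_j)_j$.

Put $x=n-1-y$. Since $\delta(\check u)^{-1}=|\det\check u_1|^2=|\det\check u_2|^2$, the function $\xi\delta^x$ is of class $C^n$ on all of $\U(n)$ when $\re s$ is large. Integrating \eqref{eq:bern} against $\psi$ gives $c^K_{\mu'}(x)Z(s)=c_{\lambda'}(x)Z(s+1)$. After cancelling $(-1)^n$, this reads
\[
Z(s+1)\prod_{j=1}^n(s+\hf+\ell_j)=Z(s)\prod_{j\le a}\Big(s+\hf-\lambda_j-\frac r2\Big)\prod_{j>a}\Big(s+\hf+\lambda_j+\frac r2\Big).
\]
So if $\Phi(s)$ denotes the product of gamma functions in the statement, then $Z(s)N_\Lambda(s)/\Phi(s)$ has period $1$.

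Translate $\check u$ by scalars, and translate $\kappa$ by $\diag(z1_a,z^{-1}1_b)$ in $J(F,\phi)$. This shows that $Z(s)$ and $J(F,\phi)$ both vanish unless $\sum\Lambda_j=\sum\nu_j-\sum\tau_j+br$. When this equality holds, \eqref{eq:stirling} gives $N_\Lambda(s)/\Phi(s)\sim s^{ab}$. The periodic function then tends to $(2\pi)^{ab}J(F,\phi)$, by Lemma~\ref{lem:laplace}.
\end{proof}

We now recall the section of \cite[\S2.4]{EL}. Let $\Delta_j$ and $\Delta'_j$ be the upper left and lower right minors of size $j$, and let
\[
\fQ=\prod_{j<a}\Delta_j^{\tau_j-\tau_{j+1}}\cdot\Delta_a^{\tau_a-\frac{k+r}2}\cdot\prod_{j<b}(\Delta'_j)^{\nu_j^*-\nu^*_{j+1}}\cdot(\Delta_b')^{\nu_b^*-\frac{k-r}2}.
\]
Then $f_{k,(\tau;\nu)}(s)$ is obtained by evaluating $\fQ$ at the matrix $(p^+_{E_{ij}}/2\pi i)$ and applying the result to $f_k(s)$.

\begin{proof}[Proof of Corollary~\ref{coro:EL}]
The polynomial $\fQ$ is invariant under transposition. So \eqref{eq:even} gives
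\[
f_{k,(\tau;\nu)}(s)=\frac{(2\pi i)^{-\deg\fQ}}{\prod_{j=1}^n\Gamma\big(s+\frac{k+n}2-j+1\big)}\,\tilde f_F(s),\qquad F=\fQ\cdot{\det}^{(k+r)/2}.
\]
Using $\Delta_j'(D^{-1})=\Delta_{b-j}(D)/\det D$, and setting $\tau_{a+1}=\nu_{b+1}=0$, we find on $K$ that
\[
F(u(\kappa))(\det D)^r=\prod_{j\le a}\Delta_j(A)^{\tau_j-\tau_{j+1}}\prod_{j\le b}\Delta_j(D)^{\nu_j-\nu_{j+1}}=\langle\kappa v,v^*\rangle .
\]
For $\phi(g)=\langle gv^*,v\rangle$, Schur orthogonality gives $J(F,\phi)=1/\dim\mu$. Now apply Proposition~\ref{prop:hw} to $\cD^*_{(\tau;\nu)}$, whose $K$-type $(\tau^*;\nu^*)$ is annihilated by $\fp^+$.
\end{proof}

\section{Comparison with the $L$-factor}\label{sec:L}

\subsection{Reflection in the center}
For $2e\in\bZ_{\ge0}$, the function
\[
G_e(s)=\frac{\Gamma(s+\hf+e)}{\Gamma(s+\hf-e)}=\prod_{i=0}^{2e-1}(s+\hf-e+i)
\]
is a monic polynomial with $G_e(-s)=(-1)^{2e}G_e(s)$.

Let $F$ have type $\Lambda$, and fix an expansion \eqref{eq:expand}. For any smooth function $\phi$ on $G$, set
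\[
S(s,\phi)=\sum_\alpha\frac{N_\Lambda(s)}{\Gamma^K_{\mu_\alpha}(y)}\int_K\xi_\alpha(\kappa)\big(q_\alpha(T(y))\phi\big)(\kappa)\,d\kappa .
\]
Since $s+\hf+\ell_j\in y+\bZ$, each quotient $N_\Lambda(s)/\Gamma^K_{\mu_\alpha}(y)$ lies in $\bQ(s)$. So $S(s,\phi)$ is a rational function of $s$. If $\phi(g)=\langle gv,v^*\rangle$ has infinitesimal character $\lambda$, Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:ZS}
Z(\tilde f_F(s),v,v^*)=(2\pi)^{ab}\,\Gamma_\lambda(y)\,S(s,\phi),\qquad
\Gamma_\lambda(y)=\prod_j\Gamma\Big(s+\hf+\lambda_j+\frac r2\Big).
\end{equation}

\begin{prop}\label{prop:parity}
For every smooth $\phi$, we have $S(-s,\phi)=(-1)^{a(b+r)}S(s,\phi)$.
\end{prop}

\begin{proof}
First let $\pi$ be an irreducible algebraic representation of $\GL_n$. Consider the tensors in $\pi\otimes\pi^*$ on which $Z(\tilde f_F(s),\cdot)/\Gamma_\lambda(y)$ has parity $(-1)^{a(b+r)}$ for every regular $F$. By \eqref{eq:equiv} and \eqref{eq:even}, they form a $\fg\times\fg$-submodule. For $v,v^*$ as in Proposition~\ref{prop:hw}, the quotient is a constant multiple of
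\[
\prod_{j\le a}\frac{\Gamma(s+\hf-\lambda_j-\frac r2)}{\Gamma(s+\hf+\lambda_j+\frac r2)} .
\]
Each factor is $G_e^{\pm1}$ with $2e\equiv n-1+r\pmod 2$, and $a(n-1+r)\equiv a(b+r)\pmod 2$. So the submodule is nonzero, and by irreducibility it is all of $\pi\otimes\pi^*$.

This proves the proposition when $\phi$ is the restriction of a regular function on $\GL_n$. On $G$, each $\overline{g_{ij}}$ is an entry of $g^{-1}$ up to sign. So these restrictions include all polynomials in the real coordinates of $M_n(\bC)$, and by the Weierstrass theorem they are dense in $C^\infty(G)$. For $s\notin\hf\bZ$, the forms $\phi\mapsto S(\pm s,\phi)$ are distributions supported on $K$, so they are continuous on $C^\infty(G)$. The general case follows.
\end{proof}

\subsection{The polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:shape}\textup{(1)--(3)}]
Every matrix coefficient of $\pi$ is one of the module $M_t$ in \eqref{eq:std}. We realize all the $M_t$ on one space, by restriction to $K$. We fix $v$ and $v^*$ and let $t\in\bC^p$ vary. Put
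\[
Q_\Lambda(s)=\frac{\prod_j\Gamma(s+\hf+|\ell_j|)}{N_\Lambda(s)}=\prod_{\ell_j<0}G_{|\ell_j|}(s)
\]
and, using \eqref{eq:exponents},
\[
Q_t(s)=\frac{\prod_j\Gamma(s+\hf+e_j)}{\Gamma_\lambda(y)}
=\prod_{\eta_j+\frac r2<0}G_{|\eta_j+\frac r2|}(s)\prod_{m_i+r<0}G_{\frac{|m_i+r|}2}(s+t_i)\,G_{\frac{|m_i+r|}2}(s-t_i).
\]
Both are monic polynomials in $s$, and each has the parity of its degree. Moreover,
\[
\deg Q_\Lambda-\deg Q_t=d+ab+nr-\sum\Lambda_j+\sum\lambda_j,
\]
so $d$ is an integer. By \eqref{eq:ZS},
\begin{equation}\label{eq:P}
P(s)=S(s,\phi)\,Q_\Lambda(s)/Q_t(s).
\end{equation}
Thus $P$ is a rational function, and (2) follows from Proposition~\ref{prop:parity}.

If $t$ is purely imaginary, then $P$ has no pole in $\re s>-\hf$, by its definition and Lemma~\ref{lem:tempered}. By (2) it has no pole at all. In general, $\langle\kappa Uv,v^*\rangle$ is a polynomial in $t$ for each $U\in\cU(\fg)$. So \eqref{eq:P} presents $P$ as a quotient of two elements of $\bC[s,t]$, with denominator monic in $s$. Divide with remainder in $\bC[t][s]$. The remainder vanishes for imaginary $t$, hence for all $t$. So $P$ is always a polynomial. By Lemma~\ref{lem:laplace} and \eqref{eq:stirling}, $s^{-d}P(s)\to J(F,\phi)$ as $s\to+\infty$. This proves (1).

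For (3), take the expansion \eqref{eq:expand} over $\bF$, and compute $S(s,\phi)$ in $\pi$. The integrands are then regular functions on $\GL_a\times\GL_b$ with coefficients in $\bF[s]$. Integration over $K$ is the projection onto the constants in the Peter--Weyl decomposition, which is defined over $\bQ$. So $S(s,\phi)\in\bF(s)$. Since $t_i\in\bF$ for all $i$, equation \eqref{eq:P} gives (3).
\end{proof}

\begin{rmk}\label{rmk:example}
Let $a=b=1$ and $r=0$, and let $\phi$ be the spherical function with $\lambda=(t,-t)$. The function $F=u_{11}u_{22}/\det u-\hf$ has type $(1,-1)$, and $F(u(g))=\delta(g)-\hf$. Proposition~\ref{prop:master} gives
\[
Z(f_F(s),v,v^*)=2\pi\,\frac{\Gamma(s+\hf+t)\Gamma(s+\hf-t)}{\Gamma(s+2)^2}\Big(\frac{s^2}2-t^2-\frac14\Big).
\]
The last factor is irreducible in $\bC[s,t]$. So no product of gamma functions of linear forms in the parameters can describe the general zeta integral.
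\end{rmk}

\begin{rmk}
Let $k\ge n$ with $k\equiv r\pmod 2$, and let $Y\in\cU(\gl_{2n})$ be any differential operator. By \eqref{eq:lattice} and Theorem~\ref{thm:shape}(1),
\[
Z(Yf_k(s),v,v^*)=(2\pi)^{ab}P_Y(s)\prod_{j=1}^n\frac{\Gamma(s+\hf+e_j)}{\Gamma(s+\frac{k+n}2-j+1)}
\]
with $P_Y$ a polynomial. Under the hypotheses of (3), and for $Y$ defined over $\bF$, we have $P_Y\in\bF[s]$. So the gamma quotient which \cite{EL} identify with the modified Euler factor of Coates and Perrin-Riou, divided by the normalizing factor of the Eisenstein series, appears for every differential operator and every pair of vectors.
\end{rmk}

\subsection{Absence of common zeros}
It remains to prove (4). We first show that $d=0$ occurs. Let $\rho_c$ be the half sum of the positive roots of $K$, and let $\mu=(\tau;\nu)$ be a lowest $K$-type of $\pi$. Choose a positive system for $\fg$ that makes $\mu+2\rho_c$ dominant, and let $\rho'$ be its half sum. We use the following part of Vogan's classification (\cite[Chapters 5 and 6]{Vo}, in the form given in \cite[\S\S1, 2, 4]{SV}): \emph{the point $\lambda^\circ$ of the closed dominant chamber nearest to $\mu+2\rho_c-\rho'$ is a permutation of $(\frac{m_1}2,\frac{m_1}2,\dots,\frac{m_p}2,\frac{m_p}2,\eta_1,\dots,\eta_{n-2p})$.} In particular, $\sum e_j=\sum|\lambda_j^\circ+\frac r2|$.

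\begin{lem}\label{lem:lkt}
If $\Lambda$ is the decreasing rearrangement of $\omega=(-\tau_1,\dots,-\tau_a,\nu_1+r,\dots,\nu_b+r)$, then $d\le0$.
\end{lem}

\begin{proof}
List the entries of $\mu+2\rho_c$ in decreasing order. They are integers, and two from the same block differ by at least $2$. So a tie involves one entry from each block, and the gaps next to a tie are at least $2$. Subtracting $\rho'$ lowers every gap by $1$. Now replace each formerly tied pair by its mean. This is the nearest point of the cone defined by the inequalities for those pairs alone. It is dominant, so it equals $\lambda^\circ$. Hence
\begin{equation}\label{eq:lkt}
\mu=\lambda^\circ-\rho_c+\sum_{i\le a<j}c_{ij}(\varepsilon_i-\varepsilon_j),\qquad c_{ij}\in\{0,\pm\hf\}.
\end{equation}

The $\ell_j$ decrease; suppose that exactly $n_0$ of them are positive. The $n_0$ largest entries of $\omega$ can be taken to be the last $a_-$ of the first block and the first $b_+$ of the second, where $a_-+b_+=n_0$. Put $a_+=a-a_-$ and $b_-=b-b_+$, and let $\varsigma=(1^{a_+},(-1)^{a_-};1^{b_+},(-1)^{b_-})$, where exponents denote repetition. Since $\sum_{j\le n_0}\rho_j-\sum_{j>n_0}\rho_j=n_0(n-n_0)$, we have
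\[
\sum|\ell_j|=\sum_j\varsigma_j\Big(\mu_j+\frac r2\Big)+(a_-+b_+)(a_++b_-).
\]
Now $\langle\varsigma,\rho_c\rangle=a_+a_-+b_+b_-$ and $\sum c_{ij}(\varsigma_i-\varsigma_j)\le a_+b_-+a_-b_+$. So \eqref{eq:lkt} gives
\[
\sum|\ell_j|\le\sum e_j-a_+a_--b_+b_-+a_+b_-+a_-b_++(a_-+b_+)(a_++b_-)=\sum e_j+ab.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}\textup{(4)}]
Take $\Lambda$ and $\omega$ as in Lemma~\ref{lem:lkt}. Let $F$ be the diagonal matrix coefficient of a unit vector of weight $\omega$ in $W_\Lambda$. Since $\omega$ is extremal, this vector generates an irreducible representation of $K$, namely $(\tau^*;\nu+r)$. So $F(u(\kappa))(\det D)^r$ is the complex conjugate of the diagonal coefficient of a unit highest weight vector of $\mu$. Let $v_0\in\pi$ be a $K$-highest weight vector of weight $\mu$, and choose $v_0^*$ with $\langle v_0,v_0^*\rangle=1$. For these vectors, Schur orthogonality gives $J(F,\phi)=1/\dim\mu$. By (1) and Lemma~\ref{lem:lkt}, we get $d=0$ and
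\[
Z(f_F^\circ(s),v_0,v_0^*)=\frac{(2\pi)^{ab}}{\dim\mu}\prod_j\Gamma(s+\hf+e_j).
\]

Now let $v$ and $v^*$ be any nonzero vectors. As $K$ is connected, $\pi$ and $\pi^*$ are irreducible $\fg$-modules. So $v_0\in\cU(\fg)v$ and $v_0^*\in\cU(\fg)v^*$. By \eqref{eq:equiv}, the left side above equals $Z(Yf_F^\circ(s),v,v^*)$ for some $Y\in\cU(\gl_{2n})$. By \eqref{eq:lattice}, $Yf_F^\circ=\sum c_i(s)f^\circ_{F_i}$, with $c_i\in\bC[s]$ and each $F_i$ of a single type. The polynomials $P_i$ attached to $(F_i,v,v^*)$ therefore satisfy $\sum c_iP_i=1/\dim\mu$, so they have no common zero.
\end{proof}

\end{document}
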